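\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$J$-tame inflation in every dimension]{$J$-tame inflation and preparation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
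We determine the exact range of $J$-tame inflation in every dimension. If $\om$ tames $J$, $Z$ is a compact $J$-holomorphic hypersurface and $t>0$, then $[\om]+t\PD[Z]$ contains a taming form if and only if its restriction to $Z$ does. The new form can be prescribed on $Z$ and taken equal to $\om$ outside any neighborhood of $Z$. We prove a corresponding criterion for divisors with arbitrary singularities, and for all closed positive $(1,1)$-currents with compact support. We also show that a taming form can be replaced, near a compact subvariety of any codimension, by any cohomologous taming germ. This extends the preparation lemma of Chakravarthy, Payette and Pinsonnault to all dimensions and, in dimension four, yields compatibility on a whole neighborhood of any singular curve. Examples in dimension six show that the last statement, as well as compatible-to-compatible inflation, fails in higher dimensions.
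\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The inflation lemma}
Let $(M,\om)$ be a symplectic manifold of dimension $2n\ge4$, without boundary but possibly noncompact, and let $J$ be an almost complex structure tamed by $\om$. To inflate along a compact submanifold $Z$ of codimension two is to move $[\om]$ in the direction of $\PD[Z]$ by changing the form near $Z$. The construction goes back to Lalonde~\cite{La}. Applications to symplectomorphism groups require the inflated forms to tame the given $J$, and this ``tame-to-tame'' version was formulated in dimension four by McDuff~\cite{McD} and Bu\c{s}e~\cite{Bu}. Chakravarthy, Payette and Pinsonnault noticed that those proofs need $J$ to be compatible with $\om$ along $Z$, and they removed this assumption.

\begin{lemma}[Preparation and inflation in dimension four~\cite{CPP}]\label{lem:CPP}
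Let $\dim M=4$ and let $Z$ be a compact connected embedded $J$-holomorphic curve. Then $\om$ is isotopic to a taming form that is compatible with $J$ along $Z$. Moreover, $[\om]+t\PD[Z]$ contains a taming form for every $t\geq0$ with $\om(Z)+t\,Z\cdot Z>0$.
\end{lemma}

Other known variants include the compatible inflation of~\cite{ALLP}, for closed $4$-manifolds with $b_2^+=1$, and inflation along nodal curves in $4$-manifolds~\cite{LU,MO}, whose aim is to produce symplectic forms rather than to tame a given $J$. It is suggested in~\cite{CPP} that the Thom form arguments, which there cover $Z\cdot Z\le0$, could be adapted to orthogonal normal crossings or to hypersurfaces in higher dimensions.

We solve the problem in all dimensions, with no condition on the normal bundle or on the singularities. By a \emph{Thom form of $Z$ in $U$} we mean a representative of $\PD[Z]$ in $H^2_c(U;\R)$.

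\begin{theorem}[Tame-to-tame inflation]\label{thm:smooth}
Let $Z\subset M$ be a closed cooriented submanifold of real codimension two, with normal Euler class $e(N_Z)$, and let $t>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item In every neighborhood of $Z$ there is a Thom form $\theta$ such that $\om+t\theta$ tames $J$.
\item $Z$ is $J$-holomorphic, it carries its complex coorientation, and $[\om|_Z]+t\,e(N_Z)$ contains a form taming $J|_Z$.
\end{enumerate}
When they hold, any taming form on $Z$ in this class can be prescribed as the restriction of $\om+t\theta$.
\end{theorem}

Here and below, a closed manifold is compact and without boundary. If $Z$ is holomorphic and $e(N_Z)=b\,[\om|_Z]$, condition (ii) reads $1+tb>0$. This covers the inflation in Lemma~\ref{lem:CPP} and, in any dimension, hypersurfaces with trivial normal bundle, hypersurfaces dual to a multiple of $[\om]$, and exceptional divisors of point blow-ups.

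Singular hypersurfaces are best handled as currents. We call a class $a\in H^2(M;\R)$ \emph{tame} if it contains a form taming $J$. We call it \emph{tame on} a compact set $K$ if it contains a form that tames $J$ on $T_xM$ for all $x\in K$. When $K$ is an almost complex submanifold, this just says that $a|_K$ is a tame class of $(K,J|_K)$; see Lemma~\ref{lem:sub}. A \emph{positive $k$-cycle} is a compactly supported, closed, strongly positive current $T$ of bidimension $(k,k)$. Its Lelong number $\nu_T$ is upper semicontinuous, so the sets
\[
E_c(T)=\{x\in M:\nu_T(x)\ge c\},\qquad c>0,
\]
are compact. These notions are reviewed in Section~\ref{sec:prelim}.

\begin{theorem}[Inflation along currents]\label{thm:current}
Let $T$ be a positive $(n-1)$-cycle and let $a=[\om]+\PD[T]$. There is $c_0>0$, depending only on $(\om,J)$ if $M$ is compact, such that for each $0<c\le c_0$ the following are equivalent.
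\begin{enumerate}[(i)]
\item The class $a$ is tame.
\item The class $a$ is tame on $E_c(T)$.
\item For every open $U\supset\supp T$, there is a representative $\theta$ of $\PD[T]$ in $H^2_c(U;\R)$ such that $\om+\theta$ tames $J$.
\end{enumerate}
\end{theorem}

In (iii), the forms $\om+s\theta$, $0\le s\le1$, all tame $J$ and give the deformation.

Call a positive cycle \emph{thick} if its Lelong number is positive at every point of its support. A \emph{divisor} is a thick $(n-1)$-cycle, and a \emph{subvariety} is a finite union of supports of thick cycles of dimensions less than $n$. Every compactly supported integral cycle with positively oriented complex tangent planes is thick, because $\nu_T\ge1$ on a dense subset of its support. So subvarieties include finite sets, closed almost complex submanifolds, compact $J$-curves with arbitrary singularities and, for integrable $J$, compact analytic subsets of positive codimension.

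\begin{cor}[Singular divisors]\label{cor:div}
Let $Z_1,\dots,Z_l$ be divisors and $t_1,\dots,t_l>0$. Then $a=[\om]+\sum t_i\PD[Z_i]$ is tame if and only if it is tame on each $\supp Z_i$. In that case, if $\Om$ is any representative of $a$ that tames $J$ at the points of $Z=\bigcup\supp Z_i$, the form $\om+\theta$ of Theorem~\ref{thm:current} can be chosen equal to $\Om$ near $Z$.
\end{cor}

No transversality or orthogonality is required. In dimension four the criterion is numerical.

\begin{cor}[Dimension four]\label{cor:four}
Let $\dim M=4$ and let $T$ be a positive $1$-cycle. Then $a=[\om]+\PD[T]$ is tame if and only if $a(\Gamma)>0$ for every compact irreducible $J$-curve $\Gamma$ with $\Gamma\cdot\Gamma<0$ on which $T$ has positive mass.
\end{cor}

For tame inflation, this answers the question of McDuff and Opshtein~\cite[Question~1.1.2]{MO} on how far nodal curves can replace embedded ones. For a general current in dimension at least six, our criterion remains in terms of the compact set $E_c(T)$. We do not prove that this set is a subvariety.

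\subsection{The preparation lemma}
The preparation lemma turns out to be one case of a general flexibility property of taming forms.

\begin{theorem}[Extension of taming germs]\label{thm:ext}
Let $Z$ be a subvariety and let $\beta$ be a $1$-form near $Z$ such that $\om+d\beta$ tames $J$ at the points of $Z$. For every neighborhood $U$ of $Z$ there is a $1$-form $\beta'$, compactly supported in $U$ and equal to $\beta$ near $Z$, such that $\om+d\beta'$ tames $J$ on all of $M$.
\end{theorem}

There is no smallness assumption on $\beta$. The statement fails for general submanifolds: by Stokes' theorem, a closed $\beta$ with large negative period on a circle bounding a $J$-disc has no such extension. By Moser's argument, the path $\om+s\,d\beta'$ of taming forms comes from an isotopy supported in $U$. We say that $\om+d\beta'$ is obtained by a \emph{tame isotopy in $U$}.

\begin{theorem}[Preparation lemma]\label{thm:prep}
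Let $U$ be a neighborhood of $Z$.
\begin{enumerate}[(a)]
\item Let $Z$ be a closed almost complex submanifold of positive codimension. Then $\om$ can be made compatible with $J$ along $Z$ by a tame isotopy in $U$ if and only if $[\om|_Z]$ contains a form compatible with $J|_Z$. This is always the case if $Z$ is a curve.
\item Let $\dim M=4$ and let $Z$ be any compact $J$-curve, possibly singular or reducible. Then $\om$ can be made compatible with $J$ on a neighborhood of $Z$ by a tame isotopy in $U$.
\end{enumerate}
\end{theorem}

The restriction on the dimension in (b) is necessary, and inflation cannot be made to preserve compatibility.

\begin{prop}\label{prop:ex}
In every dimension $2n\ge6$ there are tori $(M,\om,J)$ of the following two kinds.
\begin{enumerate}[(a)]
\item The form $\om$ tames $J$, and there are three embedded $J$-curves such that no closed form is compatible with $J$ along their union, or on a neighborhood of one of them.
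\item The form $\om$ is compatible with $J$, and there is a closed $J$-holomorphic hypersurface $Z$ with trivial normal bundle such that $[\om]+t\PD[Z]$ contains no compatible form for any $t>0$.
\end{enumerate}
\end{prop}

As in~\cite{CPP}, equivariant versions follow at once.

\begin{cor}[Equivariant inflation and preparation]
If a compact Lie group preserves $\om$, $J$ and $T$ (respectively $Z$), the forms in Theorems~\ref{thm:current} and~\ref{thm:prep} can be chosen invariant.
\end{cor}
\begin{proof}
Shrink $U$ to an invariant neighborhood and average. The conditions imposed on the forms are convex and are preserved by the group.
\end{proof}

\begin{remark}
Donaldson's tamed-to-compatible conjecture is proved in the recent preprint~\cite{OAI}, whose revised version also describes the compatible cone. That work concerns closed $4$-manifolds, and the compatible form it produces need not be cohomologous to $\om$ or agree with $\om$ anywhere. We use none of its results.
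\end{remark}

\begin{remark}
Several ideas below have earlier sources. Theorem~\ref{thm:current} is a localized, non-integrable analogue of P\u{a}un's criterion for K\"ahler currents~\cite{Pa}, \cite[Proposition~3.3]{DP}. The duality we use is Sullivan's~\cite{Su}. The estimate in Lemma~\ref{lem:smooth} is modelled on Demailly's regularization~\cite{De}; see~\cite{TWZZ,Ca} for related constructions on almost complex $4$-manifolds. The closest precedent for Proposition~\ref{prop:split} is the density splitting theorem of~\cite{OAI}. It treats $n=2$, $S=T$ and the set $\{\nu_T>0\}$, allows an anti-invariant error term, and uses the same balance between an angular and a transverse quantity. Restriction of currents to $J$-analytic sets was studied by Elkhadhra~\cite{El}. The function $u$ of Section~\ref{sec:cutoff} is Skoda's potential~\cite{Sk}, and passing to its logarithm follows the log-log functions of Rosay and Elkhadhra, see~\cite{Ro}. The elliptic operator in Lemma~\ref{lem:elliptic} is the one used by Lejmi~\cite{Le}.
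\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary considerations}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation}
We use the Hermitian metric $g(v,w)=\frac12(\om(v,Jw)+\om(w,Jv))$ and its fundamental form $F=g(J\cdot,\cdot)$. For a $2$-form $\eta$, a $1$-form $\lambda$ and a \emph{unit} vector $v$, put
\[
\eta[v]=\eta(v,Jv),\qquad |\lambda|_v^2=\lambda(v)^2+\lambda(Jv)^2 .
\]
Both depend only on the complex line through $v$. We have $\om[v]=1$ and $|(\lambda\wedge\lambda')[v]|\le|\lambda|_v|\lambda'|_v$. We write $\eta=\eta^++\eta^-$ for the decomposition into $J$-invariant and anti-invariant parts.

A \emph{positive $k$-current} is a functional $T(\phi)=\int\phi(P)\,dm_T$ on $2k$-forms. Here $m_T$ is a finite, compactly supported measure on the bundle of complex $k$-planes $P$ in $TM$, and $\phi(P)$ is the value of $\phi$ on an oriented orthonormal basis of $P$. For $k=1$ and $k=n-1$ this is the usual notion of positivity. The projection $\mu_T$ of $m_T$ to $M$ is the mass measure of $T$. We say that $T$ is \emph{closed in} an open set $U$ if $T(d\phi)=0$ for all $\phi$ compactly supported in $U$. Positive cycles are the positive currents closed in $M$.

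A \emph{compact $J$-curve} is the image of a closed Riemann surface under a $J$-holomorphic map that is nonconstant on each component. It has finitely many irreducible components and is a submanifold away from a finite set~\cite[Appendix~E]{MS}.

\subsection{Tameness on a compact set}

\begin{lemma}[Sullivan's duality]\label{lem:dual}
Let $K$ be compact, $U$ open, and $\Om$ a $2$-form on $M$. Suppose that $S(\Om)>0$ for every nonzero positive $1$-current $S$ supported in $K$ and closed in $U$. Then there is a $1$-form $\beta$, compactly supported in $U$, such that $\Om+d\beta$ tames $J$ at the points of $K$.

In particular, a class is tame on $K$ if and only if it is positive on all nonzero positive $1$-cycles supported in $K$.
\end{lemma}
\begin{proof}
The functions $(\Om+d\beta)[v]$ form an affine subspace of the continuous functions on the compact space of complex lines over $K$. If it misses the open cone of positive functions, the Hahn--Banach theorem gives a nonzero positive measure $m_S$ with $S(d\beta)=0$ for all $\beta$ and $S(\Om)\le0$. For the last assertion take $U=M$; the ``only if'' part is clear.
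\end{proof}

\begin{lemma}\label{lem:jet}
Let $Y\subset M$ be a submanifold and $\sigma$ a compactly supported section of $\Lambda^2T^*M$ over $Y$ that vanishes on $TY\times TY$. Then $\sigma=d\beta$ at the points of $Y$ for some $1$-form $\beta$ supported in any given neighborhood of $\supp\sigma$.
\end{lemma}
\begin{proof}
In a chart where $Y=\{y=0\}$, write $\sigma=\sum dy_j\wedge\sigma_j$, extend the $\sigma_j$, and take $\beta=\sum y_j\sigma_j$. These local solutions vanish at the points of $Y$, so they can be patched with a partition of unity.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $Z$ be a closed almost complex submanifold and $\Om$ a closed $2$-form on $M$. Let $\tau$ be a form on $Z$ that is cohomologous to $\Om|_Z$ and tames $J|_Z$. Then there is $\beta$ such that $\Om+d\beta$ restricts to $\tau$ and tames $J$ at the points of $Z$. If $\tau$ is compatible with $J|_Z$, then $\Om+d\beta$ can be taken compatible with $J$ at the points of $Z$.
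\end{lemma}
\begin{proof}
Choose $\beta_0$ on $M$ with $(\Om+d\beta_0)|_Z=\tau$. The $g$-orthogonal splitting $TZ\oplus TZ^\perp$ is $J$-invariant, so $\sigma=\tau\oplus F|_{TZ^\perp}$ tames $J$, and is compatible with $J$ if $\tau$ is. Apply Lemma~\ref{lem:jet} to $\sigma-\Om-d\beta_0$.
\end{proof}

\subsection{Working in normal coordinates}\label{sub:normal}
Let $T$ be a positive $k$-cycle. Fix a compact neighborhood $M_0$ of $\supp T$, with $M_0=M$ if $M$ is compact, and a small radius $r_0$. For $x\in M_0$ we use the coordinates $z=\exp_x^{-1}$ on $B_{r_0}(x)$. We identify $T_xM$ unitarily with $(\C^n,J_0,\om_0,\langle\cdot,\cdot\rangle)$, where $\om_0=\langle J_0\cdot,\cdot\rangle$. Constants $C$ and the symbol $O$ are uniform in $x$, in unit vectors and in all scale parameters.

A $J$-complex $k$-plane $P$ at the point $z$ lies within $O(|z|)$ of a $J_0$-complex plane. Let $X^\perp$ denote the Euclidean component of a vector $X$ normal to $P$. Then
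\begin{equation}\label{eq:near}
\frac{\om_0^k}{k!}(P)=1+O(|z|)\ge\frac12,\qquad (J_0X)^\perp=J_0X^\perp+O(|z||X|).
\end{equation}
For every covector $\ell$,
\begin{equation}\label{eq:alg}
\Big(\ell\wedge\frac{\om_0^k}{k!}\Big)(X,P)=\ell(X^\perp)+O(|z|\,|\ell|\,|X^\perp|).
\end{equation}
Indeed, the left side is unchanged when $X$ is replaced by $X^\perp$, and $\om_0(X^\perp,\cdot)$ is $O(|z||X^\perp|)$ on $P$.

For a smooth function $h$ supported in $[0,r_0^2)$, put $\Phi_h^x=h(|z|^2)\,\om_0^k/k!$. Since $T$ is closed, Cartan's formula and~\eqref{eq:alg} give, for any vector field $X$,
\begin{equation}\label{eq:var}
T(L_X\Phi^x_h)=T(\iota_Xd\Phi^x_h)=\int 2h'(|z|^2)\Big(\langle z^\perp,X^\perp\rangle+O(|z|^2|X^\perp|)\Big)dm_T .
\end{equation}
The function $f(x)=T(\Phi_h^x)$ is smooth. When the center $x$ moves with unit velocity $v$, together with a unitary frame, the coordinates change at first order by a vector field $X=-v+O(|z|)$. Thus $df(v)=T(L_X\Phi_h^x)$, and
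\begin{equation}\label{eq:df}
df(v)=-\int 2h'(|z|^2)\Big(\langle z^\perp,v^\perp\rangle+O\big(|z||z^\perp|+|z|^2|v^\perp|+|z|^3\big)\Big)dm_T .
\end{equation}
If $x\notin\supp T$, we may allow $h$ to be singular at $0$.

\subsection{Lelong numbers}
Let $\rho\geq0$ be smooth, nonincreasing, equal to $1$ near $0$ and supported in $[0,1)$. For $0<\eps\le r_0$ set
\[
f_\eps(x)=\eps^{-2k}\,T\Big(\rho(|z|^2/\eps^2)\frac{\om_0^k}{k!}\Big),\qquad
e_\eps(x)=\eps^{-2k-2}\int|\rho'(|z|^2/\eps^2)|\,|z^\perp|^2\,dm_T .
\]
Both vanish at distance more than $\eps$ from $\supp T$. We include the usual monotonicity argument because we need its error term.

\begin{lemma}\label{lem:mono}
We have $\mu_T(B_r(x))\le Cr^{2k}$. The Lelong number $\nu_T(x)=\lim_{r\to0}k!\,(\pi r^2)^{-k}\mu_T(B_r(x))$ exists and is upper semicontinuous. As $\eps\to0$, the functions $f_\eps$ are uniformly bounded and converge pointwise to $c_\rho\nu_T$ for a constant $c_\rho>0$. Finally,
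\begin{equation}\label{eq:excess}
\int_0^{r_0}e_\eps(x)\,\frac{d\eps}{\eps}\le C .
\end{equation}
\end{lemma}
\begin{proof}
Let $p_\eps$ be defined like $e_\eps$, with $|z|^2$ in place of $|z^\perp|^2$. The form defining $f_\eps$, including the factor $\eps^{-2k}$, is the pullback of a fixed form by $z\mapsto z/\eps$. So~\eqref{eq:var} with $X=z$ gives $\eps\partial_\eps f_\eps\ge2e_\eps-C\eps p_\eps$. Direct differentiation and~\eqref{eq:near} give $\eps\partial_\eps f_\eps+2kf_\eps\ge p_\eps$. Combining the two, for $r_0$ small,
\[
\eps\,\partial_\eps\big((1+C\eps)^{2k}f_\eps\big)\ge e_\eps\ge0,
\]
with $C$ independent of $\rho$. This proves~\eqref{eq:excess} and shows that $f_\eps$ converges boundedly to an upper semicontinuous function. Letting $\rho$ increase to $\ind_{[0,1)}$, we see that $(1+Cr)^{2k}r^{-2k}T(\ind_{B_r(x)}\om_0^k/k!)$ is nondecreasing in $r$. By~\eqref{eq:near}, this gives the mass bound and the existence of $\nu_T$. For fixed $\rho$, writing $\rho$ as a superposition of indicator functions identifies $\lim f_\eps$ with $c_\rho\nu_T$.
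\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tame-to-tame inflation via smoothing of currents}\label{sec:infl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section $T$ is a positive $(n-1)$-cycle. We first smooth $T$ with a loss of positivity controlled by $\nu_T$. We then cut any current that could obstruct inflation into two closed pieces, one where $\nu_T$ is large and one where it is small. Theorem~\ref{thm:ext} is used only to prescribe the form near a divisor, and its proof does not depend on this section.

\subsection{Smoothing}
For a unit vector $v\in T_xM$, set
\[
q_\eps(v)=\eps^{-2n}\int_{|z|<\eps}|v^\perp|^2\,dm_T .
\]

\begin{lemma}\label{lem:smooth}
For small $\eps$ there are smooth closed $2$-forms $T_\eps$, supported within distance $2\eps$ of $\supp T$, with the following properties. For each open $U\supset\supp T$, they represent $\PD[T]$ in $H^2_c(U;\R)$ once $\eps$ is small enough. Moreover,
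\begin{equation}\label{eq:smooth}
T_\eps[v]\ge c_1q_\eps(v)-C,\qquad \liminf_{\eps\to0}T_\eps[v]\ge-C_0\,\nu_T(x)
\end{equation}
for all unit $v\in T_xM$, where $c_1,C_0>0$ depend only on $(\om,J)$ and $M_0$.
\end{lemma}
\begin{proof}
Choose compactly supported vector fields $V_1,\dots,V_N$ such that, for $x\in M_0$, the map $s\mapsto\sum s_jV_j(x)$ from $\R^N$ is an isometry from the orthogonal complement of its kernel onto $T_xM$. Local orthonormal frames, multiplied by functions $\chi_i$ with $\sum\chi_i^2=1$ on $M_0$, will do. For small $s$, the map $\phi_s(x)=\exp_x(\sum s_jV_j(x))$ is a diffeomorphism. Let $\kappa$ be a smooth function on $\R^N$ of integral one, positive for $|s|<2$ and zero elsewhere. Viewing $T$ as a $2$-form with measure coefficients, put
\[
T_\eps=\int_{\R^N}\phi_s^*T\;\eps^{-N}\kappa(s/\eps)\,ds .
\]
This is a smooth form because $s\mapsto\phi_s(x)$ is a submersion for $x\in M_0$. It is closed and has the stated support. The isotopies $\phi_{ts}$, $0\le t\le1$, show that it has the stated class.

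In normal coordinates at $x$ we have $T=\int\pi_P\,\delta_z\,dm_T$, where $\pi_P(v,w)=\vol_0(v,w,P)$ and $\vol_0$ is the Euclidean volume form. Split $s=(z,b)$, with $z\in T_xM$ and $b$ in the kernel above. Then $\phi_s(x)$ has coordinate $z$, so
\[
T_\eps[v]=\iint\pi_P(d\phi_s\,v,\,d\phi_s\,J_0v)\;\eps^{-N}\kappa(s/\eps)\,db\,dm_T .
\]
On the domain of integration $d_x\phi_s=\mathrm{id}+O(\eps)$. The form $\pi_P$ only sees components normal to $P$. By~\eqref{eq:near},
\[
\pi_P(d\phi_s\,v,\,d\phi_s\,J_0v)=(1+O(\eps))|v^\perp|^2+O(\eps|v^\perp|+\eps^2)\ge\tfrac12|v^\perp|^2-C\eps^2 .
\]
The integral of $\eps^{-N}\kappa(s/\eps)$ over $b$ is at most $C\eps^{-2n}$. It vanishes for $|z|\ge2\eps$, and it is at least a fixed positive multiple of $\eps^{-2n}$ for $|z|<\eps$. Hence
\[
T_\eps[v]\ge c_1q_\eps(v)-C\eps^{2-2n}\mu_T(B_{2\eps}(x)),
\]
with constants independent of $T$. Lemma~\ref{lem:mono} now gives~\eqref{eq:smooth}.
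\end{proof}

If $S$ is a positive $1$-current closed in an open set $U\supset\supp T$, then $S(T_\eps)$ does not depend on $\eps$ for small $\eps$. We denote it by $T\cdot S$. Fatou's lemma and~\eqref{eq:smooth} give
\begin{equation}\label{eq:inter}
T\cdot S\ge-C_0\int\nu_T\,d\mu_S .
\end{equation}

\subsection{Cutting along the level sets of the Lelong number}

\begin{prop}\label{prop:split}
Let $S$ be a positive $1$-current closed in an open set $U\supset\supp T$. Then $H(\nu_T)\,S$ is closed in $U$ for every bounded Borel function $H$.
\end{prop}
\begin{proof}
Apply~\eqref{eq:df} to $f_\eps$, with $k=n-1$. It gives
\[
|df_\eps(v)|\le C\eps^{-2n}\int|\rho'(|z|^2/\eps^2)|\,\big(|z^\perp|+\eps^2\big)\big(|v^\perp|+\eps\big)\,dm_T .
\]
By Cauchy--Schwarz and the bound $\mu_T(B_\eps)\le C\eps^{2n-2}$, we get $|df_\eps(v)|^2\le C(e_\eps+\eps^2)(q_\eps(v)+1)$. We use~\eqref{eq:smooth} for both $v$ and $Jv$ to obtain
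\[
|df_\eps|_v^2\le C\,(e_\eps+\eps^2)\,(T_\eps[v]+C).
\]
The integral of the last factor against $m_S$ is $T\cdot S+C\mu_S(M)$, which is independent of $\eps$. Therefore
\[
\Big(\int|df_\eps|_v\,dm_S\Big)^2\le C\int(e_\eps+\eps^2)\,d\mu_S .
\]
By~\eqref{eq:excess} and Fubini's theorem, the right side tends to zero along some sequence $\eps_j\to0$.

Suppose first that $H$ is $C^1$, and let $\beta$ be a $1$-form compactly supported in $U$. Since $S$ is closed in $U$,
\[
\big|S\big(H(f_\eps/c_\rho)\,d\beta\big)\big|=\big|S\big(d(H(f_\eps/c_\rho))\wedge\beta\big)\big|\le C\int|df_\eps|_v\,dm_S .
\]
Along $\eps_j$, dominated convergence gives $S(H(\nu_T)\,d\beta)=0$. This identity is stable under bounded pointwise limits of $H$, so it holds for all bounded Borel functions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:current}}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Put $c_0=1/(2C_0)$, and assume (ii) for some $0<c\le c_0$. We may suppose that $U$ is relatively compact. Fix $\eps$ so small that $T_\eps$ represents $\PD[T]$ in $H^2_c(U;\R)$, and put $\Om=\om+T_\eps$.

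Let $S$ be a nonzero positive $1$-current supported in $\overline U$ and closed in $U$. By Proposition~\ref{prop:split}, both
\[
S'=\ind_{\{\nu_T\ge c\}}S\qquad\text{and}\qquad S''=\ind_{\{\nu_T<c\}}S
\]
are closed in $U$. The first is supported in the compact subset $E_c(T)$ of $U$, so it is a cycle. By (ii), $S'(\Om)>0$ unless $S'=0$. For the second, \eqref{eq:inter} gives
\[
S''(\Om)=\mu_{S''}(M)+T\cdot S''\ge(1-C_0c)\,\mu_{S''}(M)\ge\tfrac12\mu_{S''}(M).
\]
Thus $S(\Om)>0$. Lemma~\ref{lem:dual} with $K=\overline U$ gives $\beta$, compactly supported in $U$, such that $\Om+d\beta$ tames $J$ on $\overline U$. Outside $U$ this form equals $\om$. So $\theta=T_\eps+d\beta$ satisfies (iii).\qed

\subsection{Case of divisors}

\begin{proof}[Proof of Corollary~\ref{cor:div}]
Suppose that $a$ is tame on each $\supp Z_i$, and let $S$ be a nonzero positive $1$-cycle supported in $Z$. Since $\supp Z_1=\{\nu_{Z_1}>0\}$, Proposition~\ref{prop:split} splits $S$ into a positive cycle supported in $\supp Z_1$ and one supported in $\bigcup_{i\ge2}\supp Z_i$. By induction on $l$, we get $a(S)>0$. So $a$ is tame on $Z$ by Lemma~\ref{lem:dual}, and Theorem~\ref{thm:current} applies to $T=\sum t_iZ_i$. The converse is clear. For the last assertion, write $\Om=\om+\theta+d\beta$ and apply Theorem~\ref{thm:ext} to the taming form $\om+\theta$.
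\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Assume (ii). The class $a=[\om]+t\PD[Z]$ restricts to $[\om|_Z]+t\,e(N_Z)$. By Lemma~\ref{lem:sub}, any taming form in the latter class is the restriction of a representative of $a$ that tames $J$ at the points of $Z$. Corollary~\ref{cor:div} then gives (i) and the final assertion.

Assume (i), and let $p\in Z$. Let $\ell:T_pM\to\C$ be a real linear surjection with kernel $T_pZ$ that defines the coorientation. Write $\ell=\ell'+\ell''$ as the sum of its complex linear and antilinear parts. Its determinant on the complex line through a unit vector $v$ is $|\ell'(v)|^2-|\ell''(v)|^2$.

Suppose that this is negative for some $v$. By the local existence theorem of Nijenhuis and Woolf~\cite{NW}, there is an embedded $J$-disc $D$ through $p$ tangent to $v$. After shrinking, $D$ meets $Z$ only at $p$, with sign $-1$, and $\int_D\om<t$. For any Thom form $\theta$ in $M\setminus\partial D$ we then have $\int_D(\om+t\theta)<0$, contradicting (i).

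Hence $|\ell''|\le|\ell'|$, so $\ker\ell'\subset\ker\ell$, and the two kernels agree for dimension reasons. Thus $T_pZ$ is complex and has the complex coorientation. Restricting $\om+t\theta$ to $Z$ gives the rest of (ii).
\end{proof}

\subsection{Case of dimension four}
Besides standard density theorems, we use three published results.
\begin{enumerate}[(1)]
\item A closed $2$-current of finite mass, whose mass measure has positive upper $2$-density almost everywhere, is rectifiable with real multiplicity~\cite[Theorem~32.1]{Si}.
\item If $J$ is locally compatible with symplectic forms, a compactly supported integral $2$-cycle with positively oriented complex tangent planes is a finite sum of compact $J$-curves~\cite{RT}. The hypothesis on $J$ always holds in dimension four~\cite{Le}.
\item A closed $2$-current of finite mass supported in a connected oriented surface is a constant multiple of that surface~\cite[4.1.31]{Fe}.
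\end{enumerate}
Positive $1$-cycles have no atoms, by Lemma~\ref{lem:mono}. So (3), applied away from the singular points, shows that a positive $1$-cycle supported in a compact $J$-curve is a nonnegative combination of its irreducible components.

\begin{proof}[Proof of Corollary~\ref{cor:four}]
The condition is clearly necessary. Assume it, and let $E=E_{c_0}(T)$. Since $n=2$, Proposition~\ref{prop:split} applies with $S=T$ and shows that $R=\ind_E\,\nu_T^{-1}\,T$ is a positive $1$-cycle. By the Besicovitch differentiation theorem, $\nu_R=1$ almost everywhere for $\mu_R$. By (1), $R$ is rectifiable, and its multiplicity is one. Its tangent planes are positively oriented complex lines, since a simple bivector that is an average of such lines is a multiple of one of them. By (2), $R$ is a finite, possibly empty, sum of irreducible curves $\Gamma_i$. The current $T$ has positive mass on each of them.

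Let $S$ be a nonzero positive $1$-cycle supported in $E$. The bound $\mu_S(B_r)\le Cr^2$ shows that $\mu_S$ is absolutely continuous with respect to $\mathcal H^2|_E$. As $\nu_T\ge c_0$ on $E$, the latter measure is at most a constant times $\mu_T|_E$, by~\cite[2.10.19]{Fe}. So $\mu_S\ll\mu_R$, and $S$ is a nonnegative combination of the $\Gamma_i$. By Lemma~\ref{lem:dual} and Theorem~\ref{thm:current}, it remains to show that $a(\Gamma_i)>0$ for all $i$.

If $\Gamma_i\cdot\Gamma_i<0$, this is the hypothesis. Otherwise, Proposition~\ref{prop:split} for the divisor $\Gamma_i$ gives $T=s\Gamma_i+T'$, where $s\ge0$ and $T'$ is a positive cycle with no mass on $\Gamma_i$. Inequality~\eqref{eq:inter} for the divisor $\Gamma_i$ gives $\Gamma_i\cdot T'\ge0$. Hence $a(\Gamma_i)\ge\om(\Gamma_i)>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Preparation lemma}\label{sec:prep}
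%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Overview of the argument}
Cutting off a $1$-form $\beta$ with a function $\chi$ creates the error $d\chi\wedge\beta$, which is linear in $d\chi$. We absorb it with an exact form that is quadratic in $d\chi$, at an arbitrarily small cost. That form is provided by the next proposition, which we prove in Section~\ref{sec:cutoff}.

\begin{prop}[Cut-off functions]\label{prop:cutoff}
Let $Z$ be a subvariety, $U$ a neighborhood of $Z$, and $\delta>0$. There are a function $\chi\in C_c^\infty(U,[0,1])$ equal to $1$ near $Z$, and a $1$-form $\lambda$ compactly supported in $U\setminus Z$, such that
\[
d\lambda[v]\ge|d\chi|_v^2-\delta\qquad\text{for all unit vectors }v.
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:ext}}
After shrinking $U$, there are constants $0<m\le1$ and $b>0$ with $(\om+d\beta)[v]\ge m$ and $|\beta|_v\le b$ on $U$. Put $A=b^2/m$ and take $\chi,\lambda$ from Proposition~\ref{prop:cutoff} with $\delta=m/(4A)$. The form $\beta'=\chi\beta+A\lambda$ is compactly supported in $U$ and equals $\beta$ near $Z$. Moreover,
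\[
\om+d\beta'=(1-\chi)\,\om+\chi\,(\om+d\beta)+d\chi\wedge\beta+A\,d\lambda ,
\]
so that
\[
(\om+d\beta')[v]\ge m-b\,|d\chi|_v+A\,|d\chi|_v^2-A\delta\ge m-\frac{b^2}{4A}-A\delta=\frac m2 .
\]
This proves the theorem.\qed

\subsection{Case of submanifolds}
We prove Theorem~\ref{thm:prep}(a). A form compatible with $J$ along $Z$ restricts to a compatible form on $Z$, so the condition is necessary. Conversely, if it holds, Lemma~\ref{lem:sub} gives $\beta$ such that $\om+d\beta$ is compatible with $J$ along $Z$, and Theorem~\ref{thm:ext} concludes. On a curve, every taming form is compatible.\qed

\subsection{Case of singular curves in dimension four}

\begin{lemma}\label{lem:elliptic}
Let $\dim M=4$, let $K$ be a compact set of measure zero, and let $\Om$ be a closed $2$-form compatible with $J$ at the points of $K$. Then there is a $1$-form $\beta$ near $K$ such that $\Om+d\beta$ is compatible with $J$ on a neighborhood of $K$.
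\end{lemma}
\begin{proof}
Consider the operator $\mathcal P\psi=(dd^*\psi)^-$ on anti-invariant $2$-forms. Such forms are self-dual, so $\Delta\psi=(1+*)dd^*\psi$ and $2\mathcal P\psi=(\Delta\psi)^-$. By the Weitzenb\"ock formula, $2\mathcal P$ is a connection Laplacian plus a term of order zero.

Choose a relatively compact neighborhood $V$ of $K$ with smooth boundary and small volume. By the Kato and Sobolev inequalities, $\mathcal P$ is then coercive on $H^1_0(V)$. So its Dirichlet problem is uniquely solvable, with the Schauder estimate
\[
\|\psi\|_{C^{2,1/2}(\overline V)}\le C\,\|\mathcal P\psi\|_{C^{0,1/2}(\overline V)} .
\]
Let $\chi_\eps$ be a cut-off function equal to $1$ near $K$, supported within distance $\eps$ of $K$, with $|d\chi_\eps|\le C/\eps$. Since $\Om^-$ vanishes on $K$, the form $\chi_\eps\Om^-$ is $O(\eps)$ in $C^0$ and $O(1)$ in $C^1$. Hence it is $O(\eps^{1/2})$ in $C^{0,1/2}$. Solve $\mathcal P\psi=-\chi_\eps\Om^-$ and put $\beta=d^*\psi$, which is smooth. Then $\Om+d\beta$ is $J$-invariant near $K$. As $d\beta=O(\eps^{1/2})$, it tames $J$ near $K$ when $\eps$ is small.
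\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prep}(b)]
Let $\Sigma$ be the finite set of singular points of $Z$. Apply Lemma~\ref{lem:sub}, Lemma~\ref{lem:elliptic} and Theorem~\ref{thm:ext} to $\Sigma$, in this order. We obtain, by a tame isotopy in $U$, a form $\om_1$ that is compatible with $J$ near $\Sigma$.

Along $Y=Z\setminus\Sigma$, the section $-\om_1^-$ has compact support. It vanishes on $TY\times TY$, because anti-invariant forms vanish on complex lines. Lemma~\ref{lem:jet} gives $\beta$, vanishing near $\Sigma$, with $\om_1+d\beta=\om_1^+$ at all points of $Z$. Now apply Lemma~\ref{lem:elliptic} with $K=Z$, and then Theorem~\ref{thm:ext} to $\om_1$ and the subvariety $Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cut-off functions near a subvariety}\label{sec:cutoff}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For integrable $J$, Proposition~\ref{prop:cutoff} would come from a quasi-plurisubharmonic function $-u$ with poles on $Z$. In general the Nijenhuis tensor spoils the positivity of $d(du\circ J)$. We therefore construct separately a function $u$ and a $1$-form $\gamma$ that plays the role of $du\circ J$.

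\begin{lemma}\label{lem:potential}
Let $Z$ be a subvariety. On $M\setminus Z$ there are a smooth function $u\ge1$ and a smooth $1$-form $\gamma$ such that $u$ tends to $+\infty$ at $Z$, $u$ is bounded outside each neighborhood of $Z$, and
\[
|\gamma-du\circ J|\le Cu,\qquad d\gamma[v]\ge-Cu\quad\text{for all unit vectors }v.
\]
\end{lemma}
\begin{proof}
For a finite union we can add the pairs $(u,\gamma)$. So let $Z=\supp T$ for a thick $k$-cycle $T$. We use the notation of Section~\ref{sub:normal}. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,r_0)$.

\emph{Step 1 - The function.} Define $h(r^2)=\int_r^\infty\zeta(s)s^{-2k-1}ds$, and $u(x)=1+T(\Phi_h^x)$ for $x\notin Z$. By~\eqref{eq:near},
\[
u(x)\ge1+\frac12\int h(|z|^2)\,d\mu_T=1+\frac12\int_0^{r_0}\zeta(s)\,s^{-2k-1}\mu_T(B_s(x))\,ds .
\]
The right side is lower semicontinuous on $M$. It is infinite on $Z$, since $\nu_T>0$ there. Hence $u$ tends to $+\infty$ at $Z$. It is clearly bounded away from $Z$. Since $h(r^2)$ is at least a positive multiple of $r^{-2k}$ for small $r$, we also have
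\begin{equation}\label{eq:G}
\int_{B_{r_0}(x)}|z|^{-2k}\,d\mu_T\le Cu(x).
\end{equation}
Now $2h'(r^2)=-\zeta(r)r^{-2k-2}$, so~\eqref{eq:df} and~\eqref{eq:G} give
\begin{equation}\label{eq:du}
du(v)=\int\zeta(|z|)\,|z|^{-2k-2}\,\langle z^\perp,v\rangle\,dm_T+O(u).
\end{equation}

\emph{Step 2 - The $1$-form.} For $(x,y)$ near the diagonal of $M\times M$, let $\xi(x,y)=\exp_x^{-1}y$. This is a section of the pullback of the Hermitian bundle $TM$ by the first projection. Let $D$ be the pullback of a unitary connection, and write $\om_0$ for the fundamental form on the fibers. In normal coordinates at $x$,
\begin{equation}\label{eq:Dxi}
\xi=z,\qquad D\xi(v,w)=w-v+O\big(|z|(|v|+|w|)\big).
\end{equation}
Off the diagonal, define $\vartheta=\om_0(\xi,D\xi)$ and $\alpha=\vartheta/|\xi|^2$. Let $L$ be $D\xi$ followed by the orthogonal projection onto $(\C\xi)^\perp$. Differentiating, we get
\begin{equation}\label{eq:dalpha}
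d\vartheta=2(D\xi)^*\om_0+O(|\xi|^2),\qquad d\alpha=2|\xi|^{-2}L^*\om_0+O(1),
\end{equation}
where the error terms come from the curvature of $D$. Put
\[
\Psi=\frac{\zeta(|\xi|)}{2^kk!}\,\alpha\wedge(d\alpha)^k=\frac{\zeta(|\xi|)}{2^kk!}\,\frac{\vartheta\wedge(d\vartheta)^k}{|\xi|^{2k+2}},
\qquad
\gamma(v)=\int\Psi\big((v,0),(0,P)\big)\,dm_T ,
\]
where the integral is over the planes $P$ at the second point $y$. The form $\gamma$ is smooth on $M\setminus Z$ and vanishes at distance more than $r_0$ from $Z$.

By~\eqref{eq:Dxi} and~\eqref{eq:dalpha}, followed by~\eqref{eq:alg} and~\eqref{eq:near},
\begin{align*}
\frac{\vartheta\wedge(d\vartheta)^k}{2^kk!}\big((v,0),(0,P)\big)
&=\Big(\om_0(z,\cdot)\wedge\frac{\om_0^k}{k!}\Big)(-v,P)+O(|z|^2)\\
&=-\om_0(z,v^\perp)+O(|z|^2)=\langle z^\perp,J_0v\rangle+O(|z|^2).
\end{align*}
Comparing with~\eqref{eq:du} and using~\eqref{eq:G}, we find $\gamma(v)=du(Jv)+O(u)$.

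\emph{Step 3 - Positivity.} Since $T$ is closed, integration against $T$ in the second variable commutes with $d$. Thus $d\gamma[v]=\int d\Psi(Q)\,dm_T$, where $Q=\C v\oplus P$ is a complex $(k+1)$-plane in $T(M\times M)$ for the structure $J\oplus J$. By~\eqref{eq:dalpha},
\[
d\Psi(Q)=\frac{2\,\zeta(|\xi|)}{k!\,|\xi|^{2k+2}}\,(L^*\om_0)^{k+1}(Q)+O(|\xi|^{-2k}).
\]
Write $L=L'+L''$ as the sum of its complex linear and antilinear parts. The projection onto $(\C\xi)^\perp$ is complex linear, so~\eqref{eq:Dxi} gives $L'=O(1)$ and $L''=O(|\xi|)$. Therefore
\[
L^*\om_0=(L')^*\om_0+\sigma+O(|\xi|^2),
\]
where $(L')^*\om_0$ is a semipositive $(1,1)$-form and the cross term $\sigma=O(|\xi|)$ has type $(2,0)+(0,2)$. In the $(k+1)$-th power, the term $((L')^*\om_0)^k\wedge\sigma$ vanishes on $Q$ because of its type. The leading term is nonnegative on $Q$, and all other terms are $O(|\xi|^2)$. Hence $d\Psi(Q)\ge-C|\xi|^{-2k}$, and~\eqref{eq:G} gives $d\gamma[v]\ge-Cu$.
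\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cutoff}]
Put $\varphi=\log u$ and $\eta=\gamma/u$. Then $\eta=d\varphi\circ J+O(1)$ and $d\eta=d\gamma/u-d\varphi\wedge\eta$. Since $(d\varphi\wedge(d\varphi\circ J))[v]=-|d\varphi|_v^2$, we obtain
\begin{equation}\label{eq:poincare}
-(d\varphi\wedge\eta)[v]\ge\tfrac12|d\varphi|_v^2-C,\qquad d\eta[v]\ge\tfrac12|d\varphi|_v^2-C .
\end{equation}
Fix smooth functions $A,B:\R\to[0,1]$ as follows. The function $A$ equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The function $B$ is nonincreasing, and equals $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$. Fix also $\psi\in C_c^\infty(U)$ equal to $1$ on an open neighborhood $U'$ of $Z$. For $R\geq1$ so large that $\varphi<R$ outside $U'$, set
\[
\chi=A(\varphi/R),\qquad \lambda_R=\psi\,B(\varphi/R)\,\eta .
\]
As $\varphi$ tends to $+\infty$ at $Z$, these extend smoothly across $Z$, with $\chi=1$ and $\lambda_R=0$ near $Z$. Both are compactly supported in $U$.

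On $U'\setminus Z$, inequality~\eqref{eq:poincare} and $B'\le0$ give
\[
d\lambda_R[v]=B\,d\eta[v]+R^{-1}B'\,(d\varphi\wedge\eta)[v]\ge\tfrac12B\,|d\varphi|_v^2-C .
\]
Outside $U'$ we have $d\chi=0$, and $d\lambda_R=d(\psi\eta)$ is bounded independently of $R$. Finally, $B(\varphi/R)=1$ on the support of $d\chi$, and $|d\chi|_v\le R^{-1}\max|A'|\,|d\varphi|_v$. So $\lambda=2R^{-2}(\max|A'|)^2\lambda_R$ satisfies
\[
d\lambda[v]\ge|d\chi|_v^2-CR^{-2}
\]
everywhere. It suffices to take $R$ large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Obstructions to compatibility in dimension six}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Proposition~\ref{prop:ex} on the torus $M=\C^3/(2\pi\mathbb Z)^6$, with coordinates $z_j=x_j+iy_j$ and $\om=\sum dx_j\wedge dy_j$. Higher dimensions follow by taking products with standard tori and restricting forms to a slice. We specify $J$ by a frame $\theta_1,\theta_2,\theta_3$ of $(1,0)$-forms. An invariant $2$-form can be written $\eta=i\sum h_{jl}\,\theta_j\wedge\bar\theta_l$, and then
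\begin{equation}\label{eq:03}
(d\eta)^{0,3}=i\sum h_{jl}\,(d\theta_j)^{0,2}\wedge\bar\theta_l .
\end{equation}
This is the classical obstruction to local compatibility; compare~\cite{Le}.

\subsection{Failure of preparation along a singular curve}
With indices taken modulo $3$, let
\[
\theta_j=dz_j+\eps\sin x_{j+1}\,d\bar z_{j+2}.
\]
For small $\eps>0$, the form $\om$ tames $J$. On each coordinate torus $\Gamma_j=\{z_{j+1}=z_{j+2}=0\}$, the three added terms pull back to zero. So each $\Gamma_j$ is a $J$-curve.

Suppose that a closed form $\eta$ is compatible with $J$ along $\Gamma_1\cup\Gamma_2\cup\Gamma_3$, or on a neighborhood of one $\Gamma_j$. The tangent planes of the three curves span $T_0M$. So in either case $\eta^-$ vanishes at the origin together with its first derivatives, and $d\eta^+=0$ there. But at the origin $(d\theta_j)^{0,2}=\frac\eps2\,d\bar z_{j+1}\wedge d\bar z_{j+2}$, and~\eqref{eq:03} applied to the positive form $\eta^+$ gives
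\[
(d\eta^+)^{0,3}=\frac{i\eps}{2}\,(h_{11}+h_{22}+h_{33})\,d\bar z_1\wedge d\bar z_2\wedge d\bar z_3\ne0 .
\]
This contradiction proves (a).

\subsection{Failure of compatible-to-compatible inflation}
Let $\phi=\frac12\sin x_2\sin x_3$ and
\[
\theta_1=dz_1+\phi\,d\bar z_3,\qquad\theta_2=dz_2,\qquad\theta_3=dz_3+\phi\,d\bar z_1 .
\]
Then
\[
\om=\frac i2\Big(\frac{\theta_1\wedge\bar\theta_1+\theta_3\wedge\bar\theta_3}{1-\phi^2}+\theta_2\wedge\bar\theta_2\Big),
\]
so $\om$ is compatible with $J$. The structure $J$ is standard at the points of $Z=\{z_3=0\}$ and of $Y=\{z_2=0\}$. In particular, $Z$ is a $J$-holomorphic hypersurface with trivial normal bundle. By Theorem~\ref{thm:smooth}, the class $[\om]+t\PD[Z]$ is tame for all $t>0$.

Let $\eta$ be a closed invariant form. At the points of $Y$ we have $d\phi=\frac12\sin x_3\,dx_2$, so~\eqref{eq:03} becomes
\[
0=\frac i4\,\sin x_3\,(h_{11}-h_{33})\,d\bar z_1\wedge d\bar z_2\wedge d\bar z_3 .
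\]
By continuity, $h_{11}=h_{33}$ on $Y$. Therefore
\[
\int_Y\eta\wedge(dx_1\wedge dy_1-dx_3\wedge dy_3)=0 .
\]
This integral depends only on $[\eta]$. Since $\PD[Z]=[dx_3\wedge dy_3]/4\pi^2$, it equals $4\pi^2t$ on the class $[\om]+t\PD[Z]$. Hence, for $t>0$, this class contains no invariant form, and in particular no compatible one. This proves (b).\qed

\end{document}
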